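\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\col}{\mathfrak{col}}
\newcommand{\lis}{\mathfrak{lis}}
\newcommand{\lds}{\mathfrak{lds}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\W}{\mathcal W}

\numberwithin{equation}{section}

\title[Standard unique rectification targets]{Standard unique rectification targets and the $K$-theoretic Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05}

\begin{document}

\begin{abstract}
We determine which standard Young tableaux are unique rectification targets, and we test this property in quadratic time. This solves a problem of Patrias and Pylyavskyy for standard tableaux of every shape. As an application, each such tableau gives a $K$-theoretic Littlewood-Richardson rule that uses only classical RSK insertion.
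\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two Littlewood-Richardson rules}

An \textit{increasing tableau} is a filling of a Young diagram with positive integers that strictly increase along rows and down columns. It is \textit{standard} if it uses each letter of $[n]=\{1,\ldots,n\}$ once. Tableaux have straight shape unless we say otherwise. The word $\row(T)$ lists the rows of $T$ from bottom to top.

The \textit{$K$-Knuth equivalence} $\equiv$ of Buch and Samuel \cite{BS} is generated by the relations
$$pp\equiv p,\qquad pqp\equiv qpq,$$
$$\ell hj\equiv h\ell j\quad\text{and}\quad j\ell h\equiv jh\ell\qquad\text{for }\ell<j<h.$$
On words with distinct letters, the last two relations generate Knuth equivalence $\approx$. Two tableaux are called equivalent if their row words are.

Define the integers $c_{\lambda,\mu}^\nu$ by the product of stable Grothendieck polynomials \cite{B}:
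$$G_\lambda G_\mu=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}c_{\lambda,\mu}^\nu G_\nu.$$
If $|\nu|=|\lambda|+|\mu|$, they are the classical Littlewood-Richardson coefficients. In that case we may fix \textit{any} standard tableau $T$ of shape $\mu$, and $c_{\lambda,\mu}^\nu$ counts the standard tableaux $R$ of shape $\nu/\lambda$ with $\row(R)\approx\row(T)$.

In $K$-theory the choice of $T$ matters. An increasing tableau is a \textit{unique rectification target}, or URT, if no other increasing tableau is $K$-Knuth equivalent to it. Let $P(w)$ be the Hecke insertion tableau of a word $w$ \cite{BKSTY}. The main theorem of Patrias and Pylyavskyy is the following; it was obtained in terms of jeu de taquin in \cite{BS}.

\begin{theorem}\cite[Theorem 6.1]{PP}\label{thm:PP}
If $T$ is a URT of shape $\mu$, then $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $P(\row(R))=T$.
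\end{theorem}

\subsection{Unique rectification targets}

Theorem \ref{thm:PP} can fail for other $T$, and its hypothesis concerns an infinite class of words. Patrias and Pylyavskyy therefore asked for a characterization of URTs, or for an efficient way to recognize them \cite[Problem 4.4]{PP}.

Several families are known. Thomas and Yong \cite{TY} showed that superstandard tableaux are URTs. Buch and Samuel \cite{BS} added the minimal and maximal tableaux, and a way to build new URTs from minimal fat hooks. Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein and Tam \cite{G} settled the case of hook shapes. They also proved that \textit{right-alignable} tableaux, those that remain increasing when their rows are right-justified, are URTs. Their algorithm for general tableaux computes all $K$-Knuth classes on $[n]$, and so does not run in polynomial time.

There are also jeu de taquin rules for an arbitrary target: one for the product, with a prescribed rectification order \cite{BS}, and one for the coproduct \cite{TY2}. They do not decide whether the target is a URT.

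\subsection{The criterion}

Let $(\gamma;\alpha,\beta)$ be a triple of partitions with $|\gamma|=|\alpha|+|\beta|>0$. A \textit{trimming} is one of the following four operations.
\begin{itemize}
\item If the first row of $\gamma$ is as long as the first row of $\alpha$, delete both rows. The same may be done with $\beta$ in place of $\alpha$.
\item If the first column of $\gamma$ is as long as the first column of $\alpha$, delete both columns. The same may be done with $\beta$ in place of $\alpha$.
\end{itemize}
A triple is \textit{trimmable} if a sequence of trimmings, possibly empty, takes it to $(\emptyset;\emptyset,\emptyset)$.

Let $T$ be a standard tableau of shape $\mu$ with $n$ boxes. For $0\le i\le n$, let $\alpha^{(i)}$ and $\beta^{(i)}$ be the RSK shapes of the subwords of $\row(T)$ on the letters $\le i$ and on the letters $>i$. We call $(\mu;\alpha^{(i)},\beta^{(i)})$ the \textit{$i$th triple} of $T$. We say that $T$ is \textit{trimmable} if all of its triples are.

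\begin{example}\label{ex:first}
Consider the two tableaux below.
\begin{center}
$T_1=$ \begin{ytableau}1&3&4\\2&5\end{ytableau}\hspace{1in}
$T_2=$ \begin{ytableau}1&2&4\\3\end{ytableau}
\end{center}
The first triple of $T_1$ is trimmed by
$$((3,2);(1),(3,1))\to((2);(1),(1))\to((1);\emptyset,(1))\to(\emptyset;\emptyset,\emptyset).$$
Its other triples are trimmable as well. The second triple of $T_2$ is $((3,1);(2),(2))$, and no trimming applies to it.
\end{example}

Following Pechenik and Yong \cite{PY}, a \textit{genotype} of a word is a subword that keeps exactly one occurrence of each of its letters. For a standard tableau $T$, let $\W(T)$ be the set of words all of whose genotypes are Knuth equivalent to $\row(T)$.

\begin{theorem*}[Theorem \ref{thm:LR}]
For a standard tableau $T$ of shape $\mu$, the following are equivalent.
\begin{enumerate}
\item $T$ is trimmable.
\item $T$ is a URT.
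\item The $K$-Knuth class of $\row(T)$ is $\W(T)$.
\item For all $\lambda$ and $\nu$, the coefficient $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $\row(R)\equiv\row(T)$.
\end{enumerate}
When these conditions hold, $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $\row(R)\in\W(T)$.
\end{theorem*}

Condition (1) can be tested in $O(n^2)$ steps (Corollary \ref{cor:alg}). We also find the shapes for which every standard tableau may be used, as in the classical rule. They are the rectangles and the rectangles with one box removed (Corollary \ref{cor:shapes}).

For tableaux with repeated entries we prove a sufficient condition. It covers all right-alignable tableaux.

\begin{theorem*}[Theorem \ref{thm:ties}]
Let $T$ be an increasing tableau whose standardization is trimmable and whose Sch\"utzenberger evacuation is increasing. Then $T$ is a URT.
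\end{theorem*}

This condition is not necessary, and we do not solve the problem of \cite{PP} for all increasing tableaux.

\begin{remark}
The idea of testing all genotypes is due to Pechenik and Yong. For a superstandard tableau $T$, condition (3) and the resulting rule are, in different language, their results on ballot genomic tableaux \cite{PY}. Trimmings are the simplest reduction formulas for Littlewood-Richardson coefficients; see \cite{CJM} for more general ones.
\end{remark}

\subsection{Plan of the paper}

In Section 2, we collect the facts on RSK and Hecke insertion that we need. In Section 3, we realize trimmings as operations on words and obtain the algorithm. In Section 4, we prove that standard URTs are trimmable. In Section 5, we prove the converse and extend it to tableaux with repeated entries. In Section 6, we state the Littlewood-Richardson rules and work out two families of shapes.

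\section{Insertion and $K$-Knuth equivalence}

\subsection{RSK insertion}

Let $z$ be a word with distinct letters from a totally ordered alphabet. Write $P(z)$ for its RSK insertion tableau and $\sh(z)$ for the shape of $P(z)$. Write $\lis(z)$ and $\lds(z)$ for the lengths of its longest increasing and decreasing subsequences. The word $\col(T)$ lists the columns of $T$ from left to right, each from bottom to top. The following facts can be found in \cite{F,EC2}.

\begin{itemize}
\item[(R1)] If $\gamma=\sh(z)$ and $\gamma'$ is its conjugate, then $\gamma_1=\lis(z)$ and $\gamma'_1=\lds(z)$.
\item[(R2)] We have $z\approx\row(P(z))\approx\col(P(z))$. Restriction to an interval of the alphabet preserves Knuth equivalence, and $P(z|_{[k]})=P(z)|_{[k]}$.
\item[(R3)] Reversing $z$ transposes $P(z)$, and reversing the order of the alphabet conjugates $\sh(z)$. Both operations preserve Knuth equivalence. A permutation and its inverse have the same shape.
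\item[(R4)] If $u$ is an increasing word, then $\sh(uz)/\sh(z)$ and $\sh(zu)/\sh(z)$ are horizontal strips. If $u$ is decreasing, they are vertical strips.
\end{itemize}

For a word $w$ with letter set $[m]$, let $w^\#$ be obtained by reversing $w$ and replacing each $k$ by $m+1-k$. The \textit{evacuation} $T^\#$ of an increasing tableau $T$ with entry set $[m]$ is the semistandard RSK insertion tableau of $\row(T)^\#$. If $T$ is standard with $n$ boxes, then $\alpha^{(i)}$ is the shape of $T|_{[i]}$ and $\beta^{(i)}$ is the shape of $T^\#|_{[n-i]}$.

\begin{lemma}\label{lem:ends}
The Knuth class of $z$ contains a word that begins with an increasing factor of length $\lis(z)$, and a word that ends with one. The same holds for decreasing factors of length $\lds(z)$. The final decreasing factor can be chosen to start with the largest letter of $z$.
\end{lemma}

\begin{proof}
The word $\row(P(z))$ ends with the first row. The word $\col(P(z))$ begins with the first column, whose last letter is the smallest letter of $z$. For the other two words, apply this to $z^\#$ and then apply $\#$ again.
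\end{proof}

\subsection{Hecke insertion}

Hecke insertion \cite{BKSTY} inserts a letter $e$ into a row of an increasing tableau as follows. If the row has no entry larger than $e$, we append $e$ when the result is an increasing tableau, and in either case we stop. Otherwise, let $f$ be the smallest entry larger than $e$. We replace $f$ by $e$ when the result is an increasing tableau, and in either case we insert $f$ into the next row.

The tableau $P(w)$ is obtained by inserting the letters of $w$, from left to right, into the first row. For distinct letters this is RSK insertion. We use four known facts about an increasing tableau $S$.

\begin{itemize}
\item[(K1)] We have $P(\row(S))=S$, and $w\equiv\row(P(w))$ for every word $w$ \cite[Lemma 2.9 and Theorem 2.16]{PP}.
\item[(K2)] If $S$ has shape $\gamma$, the number of words $w$ of length $l$ with $P(w)=S$ is the number $q_l(\gamma)$ of set-valued tableaux of shape $\gamma$ that use each of $1,\ldots,l$ once \cite[Theorem 2.12]{PP}. Note that $q_l(\gamma)=q_l(\gamma')$, and that $q_l(\gamma)>0$ for $l=|\gamma|$.
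\item[(K3)] We have $\row(S)\equiv\col(S)$ \cite[Lemma 5.4]{BS}.
\item[(K4)] Equivalent increasing tableaux have the same first row \cite[Section 2]{G}.
\end{itemize}

\subsection{Operations on unique rectification targets}

\begin{lemma}\label{lem:sym}
If a standard tableau $T$ is a URT, then so are its transpose and its evacuation.
\end{lemma}

\begin{proof}
Reversal and $\#$ both permute the $K$-Knuth relations. So if $T'$ is the transpose or the evacuation of $T$, the classes of $\row(T)$ and $\row(T')$ contain equally many words of each length $l$. If $T$ has shape $\mu$, this number is $q_l(\mu)$, by (K1) and (K2). The shape of $T'$ is $\mu'$ or $\mu$, so the words that insert to $T'$ already account for the whole class.
\end{proof}

\begin{lemma}\label{lem:delete}
Deleting the first row of a URT gives a URT.
\end{lemma}

\begin{proof}
Let $S$ be obtained from the URT $T$ by deleting its first row, and let $S'\equiv S$. By (K4), placing $S'$ under the first row of $T$ gives an increasing tableau. This tableau is equivalent to $T$, so $S'=S$.
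\end{proof}

\section{Trimming}

\subsection{Triples and cuts}

Trimmability of a triple is unchanged if we exchange $\alpha$ and $\beta$, or if we conjugate all three partitions.

\begin{lemma}\label{lem:one}
If $(\gamma;\alpha,\beta)$ is trimmable, then $c_{\alpha,\beta}^\gamma=1$.
\end{lemma}

\begin{proof}
Deleting equal first rows of $\gamma$ and $\alpha$ only translates $\gamma/\alpha$, so it preserves the coefficient. The other trimmings preserve it because $c_{\alpha,\beta}^\gamma=c_{\beta,\alpha}^\gamma=c_{\alpha',\beta'}^{\gamma'}$.
\end{proof}

A \textit{cut} $x\,|\,y$ is a factorization of a word $xy$ with distinct letters. Its triple is $(\sh(xy);\sh(x),\sh(y))$, and we call the cut trimmable if its triple is.

For a permutation $t$ of $[n]$, write $p\prec_t q$ if $p$ precedes $q$ in $t$. Read in the order $\prec_t$, the word $12\cdots n$ has the same pattern as $t^{-1}$. By (R3), we get the following dictionary.

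\begin{lemma}\label{lem:inverse}
For an interval $I=\{k,\ldots,l\}$, the shape of $t|_I$ is the shape of the word $k(k+1)\cdots l$ in the order $\prec_t$. In particular, the $i$th triple of $P(t)$ is the triple of the cut $1\cdots i\,|\,(i+1)\cdots n$ in this order.
\end{lemma}

Conversely, the triple of any cut arises in this way from a standard tableau.

\subsection{Trimming words}

\begin{lemma}\label{lem:trim}
For each nonempty word $x$ with distinct letters there is a word $x^\circ$, on a proper subset of its letters, with the following property. Whenever $xz$ has distinct letters and $\lis(xz)=\lis(x)$, the shape $\sh(x^\circ z)$ is $\sh(xz)$ with its first row deleted. The word $x^\circ$ depends only on $x$ and the order on its letters.

The same holds, with other choices of $x^\circ$, for $zx$ in place of $xz$, and for $\lds$ and columns in place of $\lis$ and rows.
\end{lemma}

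\begin{proof}
By Lemma \ref{lem:ends}, write $x\approx ux^\circ$ with $u$ increasing of length $\lis(x)$. By (R4), $\sh(xz)/\sh(x^\circ z)$ is a horizontal strip with $|u|$ boxes. The shape $\sh(xz)$ has exactly $|u|$ columns, so the strip contains one box from each of them. The other three cases are the same.
\end{proof}

If $\lis(xz)=\lis(x)$, the lemma also applies to every prefix of $z$, including the empty one. Hence a trimming takes the triple of a cut $x\,|\,y$ to the triple of $x^\circ\,|\,y$ or of $x\,|\,y^\circ$. We speak of \textit{trimming $x$} or \textit{trimming $y$}.

\begin{lemma}\label{lem:order}
Every trimming that applies to the triple of a trimmable cut produces a trimmable triple.
\end{lemma}

\begin{proof}
Let the triple be $(\gamma;\alpha,\beta)$. We use induction on $|\gamma|$. The claim is clear if $\alpha$ or $\beta$ is empty, so assume that neither is. We show that if two different trimmings apply, then each applies after the other.

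Suppose both delete rows, so that $\gamma_1=\alpha_1=\beta_1$. After trimming $\alpha$ we have the triple of a cut, so $\gamma_2\ge\beta_1$. Thus $\gamma_2=\beta_1$, and $\beta$ can still be trimmed. The other order, and the case of two columns, are symmetric.

Suppose one deletes a row and the other a column of the same partition, say $\alpha$. Since $\beta\ne\emptyset$, the shape $\gamma$ has at least two rows and two columns. Deleting the first rows lowers both $\gamma'_1$ and $\alpha'_1$ by one, so the column trimming still applies. The other order is symmetric.

Finally, one cannot delete a row of $\alpha$ while the other deletes a column of $\beta$, or vice versa. After the first of these, the whole word would have smaller $\lds$ than one of its factors.

Now let $\sigma$ be a trimming with a trimmable result, and let $\sigma'\neq\sigma$ be another one that applies. By induction, applying $\sigma$ and then $\sigma'$ gives a trimmable triple. The same triple is reached by applying $\sigma'$ and then $\sigma$. So the result of $\sigma'$ is trimmable.
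\end{proof}

\begin{corollary}\label{cor:alg}
One can decide with $O(n^2)$ arithmetic operations whether a standard tableau with $n$ boxes is trimmable.
\end{corollary}

\begin{proof}
The evacuation is computed by $n$ jeu de taquin slides, and all $n+1$ triples can be read from $T$ and $T^\#$. By Lemma \ref{lem:order}, we may trim each triple in any order until no trimming applies. This takes at most $n$ trimmings. Each costs a constant number of operations if we store the row and column lengths and count the deleted rows and columns.
\end{proof}

\section{Standard unique rectification targets are trimmable}

\subsection{Two bumping paths}

Let $T$ be a nonempty standard tableau of shape $\mu$, with $a$ rows and $b$ columns. Write $T(s,k)$ for the entry in row $s$ and column $k$.

Let $p_a$ be the last entry of row $a$. For $s<a$, let $p_s$ be the largest entry of row $s$ that is smaller than $p_{s+1}$. This is a reverse bumping path, and it moves weakly to the right as it goes up. Define $c$ by $p_1=T(1,c)$.

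Similarly, let $q_b$ be the last entry of column $b$. For $k<b$, let $q_k$ be the largest entry of column $k$ that is smaller than $q_{k+1}$. Define $r$ by $q_1=T(r,1)$.

\begin{lemma}\label{lem:start}
If $c=b$ or $r=a$, then some trimming applies to each triple of $T$.
\end{lemma}

\begin{proof}
By transposition we may assume $c=b$. If $i\ge p_1$, then $\alpha^{(i)}$ has $b$ columns. If $i<p_1$, then $p_a\cdots p_1$ is a decreasing subsequence of $\row(T)$ on letters $>i$, so $\beta^{(i)}$ has $a$ rows.
\end{proof}

\begin{lemma}\label{lem:pivot}
If $T$ is a URT, then $c=b$ or $r=a$.
\end{lemma}

\begin{proof}
Suppose $c<b$ and $r<a$. At least one of the inequalities $p_a>q_{c+1}$ and $q_b>p_{r+1}$ holds. Otherwise
$$p_a\le q_{c+1}\le q_b\le p_{r+1}\le p_a,$$
which is impossible because $p_a$ lies in the first $c$ columns and $q_{c+1}$ does not. Transposition exchanges the two inequalities. By Lemma \ref{lem:sym}, we may therefore assume that $p_a>j$, where $j=q_{c+1}$.

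\textit{Step 1.} We claim that
\begin{equation}\label{eq:slack}
\text{if }(s,c+1)\in\mu,\text{ then }(s+1,c)\in\mu\text{ and }T(s+1,c)<T(s,c+1).
\end{equation}
By reverse bumping, $\row(T)$ is Knuth equivalent to a word ending in $p_1$. Hence $\row(T)\,p_1\equiv\row(T)$. Since $T$ is a URT, Hecke insertion of $p_1$ leaves $T$ unchanged.

This insertion passes $T(1,c+1)$ to the second row. Suppose it passes $e=T(s,c+1)$ to row $s+1$. Let $d$ be the number of entries of that row smaller than $e$, so that $d\le c$. If $d<c$, then $T(s,d+1)<e$, and the insertion places $e$ in the box $(s+1,d+1)$. This would change $T$, so $d=c$. Thus \eqref{eq:slack} holds for $s$. The insertion then passes on $T(s+1,c+1)$ if that entry exists, and the claim follows by induction on $s$.

\textit{Step 2.} Let $A$ consist of the first $c$ columns of $T$, and let $B$ consist of the others. Reverse column bumping shows that $\col(B)\approx jv$ for some word $v$. By Lemma \ref{lem:ends}, we have $\col(A)\approx u\,d_1\cdots d_a$, where $d_1>\cdots>d_a$ and $d_1$ is the largest entry of $A$.

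Now $d_1\ge p_a>j$. Also $d_a<j$, since $\lds(\col(T))=a$. So $\col(A)$ is Knuth equivalent to a word ending in $efg$. Here $e>j>f$ are letters, and $g$ is a possibly empty decreasing word on letters smaller than $f$.

For any letter $h>f$, the Knuth relations give $fgh\approx fhg$. Hence $efgj\approx efjg\approx fejg$. The last word starts with $f$, so $fefgj\equiv efgj$. Therefore
$$efgej\equiv efegj\equiv fefgj\equiv efgj,$$
and it follows that
\begin{equation}\label{eq:dup}
\col(T)=\col(A)\col(B)\equiv\col(A)\,e\,\col(B).
\end{equation}

\textit{Step 3.} The letter $e$ does not occur in $B$. Let $B'$ be the result of column inserting $e$ into $B$ by RSK, so that $e\,\col(B)\approx\col(B')$. The first column of $B'$ differs from that of $B$ in one box, which receives $e$. Say this box is in row $s$.

Since $e>j\ge T(1,c+1)$, we have $s\ge2$ and $T(s-1,c+1)<e$. By \eqref{eq:slack}, the entry $T(s,c)$ exists and is smaller than $e$. So placing $B'$ to the right of $A$ gives an increasing tableau. It has more boxes than $T$, and it is equivalent to $T$ by \eqref{eq:dup} and (K3). This is a contradiction.
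\end{proof}

\begin{example}
For the tableau on the left, $p_3p_2p_1=642$ and $q_1q_2q_3=345$, so $c=r=2$. The proof takes $j=5$ and $e=6$, and it produces the tableau on the right.
\begin{center}
\begin{ytableau}1&2&5\\3&4\\6\end{ytableau}\hspace{.4in}$\equiv$\hspace{.4in}
\begin{ytableau}1&2&5\\3&4&6\\6\end{ytableau}
\end{center}
\end{example}

\subsection{Necessity of the criterion}

\begin{theorem}\label{thm:nec}
Every standard URT is trimmable.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of boxes. Let $(\mu;\alpha,\beta)$ be the $i$th triple of a nonempty standard URT $T$. By Lemmas \ref{lem:start} and \ref{lem:pivot}, some trimming applies to it.

Transposing $T$ conjugates the triple, and the $(n-i)$th triple of $T^\#$ is $(\mu;\beta,\alpha)$. By Lemma \ref{lem:sym}, we may thus assume that $\mu_1=\alpha_1$.

Then all entries of the first row of $T$ are at most $i$. Deleting this row does not affect the subword on the letters $>i$. So the trimmed triple is a triple of the remaining tableau, once its entries are renumbered. That tableau is a URT by Lemma \ref{lem:delete}, and the induction hypothesis applies.
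\end{proof}

\section{Trimmable tableaux are unique rectification targets}

\subsection{An exchange lemma}

Suppose a Knuth relation interchanges two letters with the help of a third letter $j$. A genotype may keep the two interchanged letters and take its $j$ from elsewhere in the word. The next lemma handles this situation. We write $\sh_k$, $\lis_k$ and $\lds_k$ for quantities computed in an order $\prec_k$.

\begin{lemma}\label{lem:exchange}
Let $xjy$ be a word with distinct letters, where $j$ is a single letter. Let $\prec_1,\prec_2,\prec_3$ be total orders on its letters such that:
\begin{enumerate}
\item $\prec_3$ agrees with $\prec_1$ on the letters of $xy$;
\item $\prec_3$ agrees with $\prec_2$ on the letters of $xj$, and on the letters of $jy$;
\item each of $xj$, $jy$ and $xjy$ has the same shape in $\prec_1$ as in $\prec_2$;
\item the cuts $x\,|\,jy$ and $xj\,|\,y$ are trimmable in $\prec_1$ and $\prec_2$.
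\end{enumerate}
Then $\sh_3(xjy)=\sh_1(xjy)$.
\end{lemma}

\begin{proof}
Let $\gamma=\sh_1(xjy)=\sh_2(xjy)$. We use induction on $|x|+|y|$. If $x$ or $y$ is empty, then $\prec_3$ equals $\prec_2$, so assume that neither is. The three orders agree on $x$, and they agree on $y$.

Consider a subsequence of $xjy$ that is increasing in $\prec_3$. If it avoids $j$, it is increasing in $\prec_1$. If it contains $j$, then any two consecutive terms lie together in $xj$ or in $jy$, so it is increasing in $\prec_2$. Hence $\lis_3(xjy)\le\gamma_1$. In the same way, $\lds_3(xjy)\le\gamma'_1$.

Suppose $\lis(x)=\gamma_1$. Then $\lis_k(xjy)=\lis(x)$ for $k=1,2,3$, and Lemma \ref{lem:trim} gives one word $x^\circ$ that serves for all three orders. Passing from $x$ to $x^\circ$ deletes the first rows of $\sh_k(x)$, $\sh_k(xj)$ and $\sh_k(xjy)$. So (1)--(3) hold for $x^\circ jy$, and (4) holds by Lemma \ref{lem:order}. By induction, $\sh_3(x^\circ jy)$ is $\gamma$ without its first row. Therefore $\sh_3(xjy)=\gamma$. The same argument works if $\lds(x)=\gamma'_1$, if $\lis(y)=\gamma_1$, or if $\lds(y)=\gamma'_1$.

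Now suppose that none of these four equalities holds. What follows is valid in both $\prec_1$ and $\prec_2$, by (3). Since $xj\,|\,y$ is trimmable, $\lis(xj)=\gamma_1$ or $\lds(xj)=\gamma'_1$. Reversing all three orders if necessary, we may assume the former.

A longest increasing subsequence of $xj$ must end in $j$, and it cannot be extended. So $j$ is larger than every letter of $y$. It follows that $\lis(jy)=\lis(y)<\gamma_1$. Since $x\,|\,jy$ is trimmable, we must have $\lds(jy)=\gamma'_1$. A longest decreasing subsequence of $jy$ must start with $j$, and it cannot be extended. So $j$ is larger than every letter of $x$.

Thus $j$ is the largest letter in both $\prec_1$ and $\prec_2$. By (2) it is also the largest in $\prec_3$, and then (1) shows that $\prec_3$ equals $\prec_1$.
\end{proof}

\subsection{Genotypes}

\begin{lemma}\label{lem:closed}
If $T$ is trimmable, then $\W(T)$ is a union of $K$-Knuth classes.
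\end{lemma}

\begin{proof}
Let $w\in\W(T)$, and let $w'$ differ from $w$ by one relation. The relation $pp\equiv p$ does not change the set of genotypes. Neither does $pqp\equiv qpq$, since each side can contribute exactly the factors $\emptyset$, $p$, $q$, $pq$ and $qp$.

So suppose the relation interchanges two adjacent letters $\ell<h$ that stand next to a letter $j$, with $\ell<j<h$. Let $t'$ be a genotype of $w'$. If $t'$ does not use both interchanged positions, then it is also a genotype of $w$.

Otherwise, let $t$ be the corresponding genotype of $w$. It differs from $t'$ only in the order of $\ell$ and $h$. Obtain $s$ from $t$, and $s'$ from $t'$, by choosing the occurrence of $j$ that takes part in the relation. Then $s$ is a genotype of $w$, and $s'$ differs from $s$ by a Knuth relation. Hence $P(s')=P(s)=P(t)=T$.

Apply Lemma \ref{lem:exchange} to $x=1\cdots(j-1)$ and $y=(j+1)\cdots n$. Take $\prec_1,\prec_2,\prec_3$ to be $\prec_{s'},\prec_t,\prec_{t'}$. Conditions (1) and (2) hold by construction. Conditions (3) and (4) follow from (R2) and Lemma \ref{lem:inverse}. We conclude that $P(t')$ has the same shape $\mu$ as $T$.

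The words $t$ and $t'$ agree on the letters $\le j$, and they agree on the letters $>j$. So $P(t')$ and $T$ both consist of $T|_{[j]}$ and a filling of $\mu/\alpha^{(j)}$, and the two fillings have Knuth equivalent row words. By the classical Littlewood-Richardson rule and Lemma \ref{lem:one}, there is only one such filling. Thus $P(t')=T$.
\end{proof}

\begin{lemma}\label{lem:only}
Let $T$ be any standard tableau. If $S$ is an increasing tableau with $\row(S)\in\W(T)$, then $S=T$.
\end{lemma}

\begin{proof}
Suppose $S$ has a repeated entry, and let $k$ be the smallest one. Each box containing $k$ can be added to $S|_{[k-1]}$ to give a standard tableau. The row word of this tableau is the restriction to $[k]$ of a genotype of $\row(S)$. By (R2), the tableau equals $T|_{[k]}$. This cannot hold for two different boxes. So $S$ is standard, and $S=P(\row(S))=T$.
\end{proof}

\begin{theorem}\label{thm:suff}
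If $T$ is trimmable, then $T$ is a URT and the $K$-Knuth class of $\row(T)$ is $\W(T)$.
\end{theorem}

\begin{proof}
By (K1), every $K$-Knuth class contains the row word of an increasing tableau. By Lemmas \ref{lem:closed} and \ref{lem:only}, the set $\W(T)$ is therefore a single class, and $T$ is its only tableau.
\end{proof}

\subsection{Tableaux with repeated entries}

Let $T$ be an increasing tableau with entry set $[m]$. Its \textit{standardization} $\widetilde T$ numbers the boxes in increasing order of their entries, with ties broken from left to right.

\begin{lemma}\label{lem:apart}
Let $S$ be a trimmable standard tableau with $n$ boxes. Suppose $k+1$ lies in a higher row of $S$ than $k$, and suppose $n-k$ and $n-k+1$ lie in different rows of $S^\#$. Then in every word $t\approx\row(S)$, the letter $k$ precedes $k+1$, and at least two letters lie between them.
\end{lemma}

\begin{proof}
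Knuth relations preserve the relative order of $k$ and $k+1$, which gives the first claim. Write $12\cdots n=xpqy$ with $p=k$ and $q=k+1$, and use the order $\prec_t$. By Lemma \ref{lem:inverse}, the following hold.
\begin{enumerate}
\item We have $p\prec q$, and the cuts $x\,|\,pqy$, $xp\,|\,qy$ and $xpq\,|\,y$ are trimmable.
\item The two boxes of $\sh(xpq)/\sh(x)$ lie in different rows.
\item The two boxes of $\sh(pqy)/\sh(y)$ lie in different rows.
\end{enumerate}
We must find two letters between $p$ and $q$ in the order $\prec$.

Trimming $x$ or $y$ preserves (1)--(3), by Lemmas \ref{lem:trim} and \ref{lem:order}, and it only removes letters. So we may assume that neither can be trimmed. That is, if $\sh(xpqy)$ has $a$ rows and $b$ columns, then $x$ and $y$ both have $\lis<b$ and $\lds<a$. By (2), $a\ge2$.

Some trimming applies to $xp\,|\,qy$. Reversing both the word and the order exchanges the two sides and preserves our assumptions. So we may assume $\lis(xp)=b$ or $\lds(xp)=a$. In the first case a longest increasing subsequence of $xp$ ends in $p$ and can be extended by $q$, which is impossible.

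Hence $x$ has a decreasing subsequence $d$ of length $a-1$ on letters larger than $p$. Since $dp$ cannot be extended, $p$ is the smallest letter of $pqy$. The cut $x\,|\,pqy$ now leaves two cases.

Suppose $\lds(pqy)=a$. Then $qy$ has a decreasing subsequence of length $a$, which must start with $q$. Its second term lies between $p$ and $q$. Since this subsequence cannot be extended, $q$ is larger than every letter of $x$. So the letters of $d$ also lie between $p$ and $q$.

Suppose instead that $\lis(pqy)=b$. A longest increasing subsequence of $pqy$ starts with $p$, so $p$ is smaller than every letter of $x$. If $q$ were smaller than every letter of $y$, both boxes in (3) would be in the first row. So some letter $z$ of $y$ lies between $p$ and $q$. The subsequence $dqz$ has length $a+1$ and cannot be decreasing. So the last letter of $d$ also lies between $p$ and $q$.
\end{proof}

\begin{theorem}\label{thm:ties}
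Let $T$ be an increasing tableau with entry set $[m]$. If $\widetilde T$ is trimmable and $T^\#$ is increasing, then $T$ is a URT.
\end{theorem}

\begin{proof}
Let $\phi$ be the weakly increasing map that sends each entry of $\widetilde T$ to the corresponding entry of $T$. Standardization commutes with $\#$ and with RSK insertion. So the assumptions on $T$ and $T^\#$ imply that Lemma \ref{lem:apart} applies to $\widetilde T$ whenever $\phi(k)=\phi(k+1)$.

Let $w\in\W(\widetilde T)$. Suppose two different letters with the same image under $\phi$ occur within three consecutive positions of $w$. Some genotype uses both occurrences, and this contradicts Lemma \ref{lem:apart}. Hence any three consecutive letters of $w$ compare exactly as their images do.

It follows that every $K$-Knuth relation that applies to $\phi(w)$ lifts to one that applies to $w$. By Lemma \ref{lem:closed}, the set $\phi(\W(\widetilde T))$ is closed under the $K$-Knuth relations. It contains $\row(T)$.

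If $S\equiv T$, we can thus write $\row(S)=\phi(w)$ with $w\in\W(\widetilde T)$. Filling the shape of $S$ with the letters of $w$ gives an increasing tableau, because $\phi$ is weakly increasing. This tableau is $\widetilde T$ by Lemma \ref{lem:only}. Therefore $S=T$.
\end{proof}

\begin{remark}
Every right-alignable tableau $T$ satisfies both hypotheses. Its standardization is right-alignable, hence a URT by \cite{G}, and hence trimmable.

For the evacuation, reverse bump the last boxes of the rows of $T$ from the bottom up. This ejects the last column of the right-justified array. Repeating the process shows that $\row(T)$ is Knuth equivalent to the reading word of the skew tableau obtained by pushing all columns of that array to the bottom. The rows of this skew tableau are strictly increasing. Rotating it and complementing its entries gives $T^\#$.
\end{remark}

\begin{example}
The tableau $T$ below is not right-alignable, and neither is its transpose.
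\begin{center}
$T=$ \begin{ytableau}1&2&4&6&7\\3&4&5&8\end{ytableau}\hspace{.7in}
$T^\#=$ \begin{ytableau}1&3&4&5&6\\2&5&7&8\end{ytableau}
\end{center}
Its standardization is trimmable by Corollary \ref{cor:tworow} below, so $T$ is a URT.
\end{example}

\section{Littlewood-Richardson rule}

\subsection{The rule and its dual}

\begin{theorem}\label{thm:LR}
For a standard tableau $T$ of shape $\mu$, the following are equivalent.
\begin{enumerate}
\item $T$ is trimmable.
\item $T$ is a URT.
\item The $K$-Knuth class of $\row(T)$ is $\W(T)$.
\item For all $\lambda$ and $\nu$, the coefficient $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $\row(R)\equiv\row(T)$.
\end{enumerate}
When these conditions hold, $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $\row(R)\in\W(T)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:suff} gives (1)$\Rightarrow$(3), Lemma \ref{lem:only} gives (3)$\Rightarrow$(2), and Theorem \ref{thm:nec} gives (2)$\Rightarrow$(1).

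If $T$ is a URT, then by (K1) we have $P(w)=T$ exactly when $w\equiv\row(T)$. So (2)$\Rightarrow$(4) follows from Theorem \ref{thm:PP}. Conversely, take $\lambda=\emptyset$ in (4). Since $c_{\emptyset,\mu}^\nu$ is $1$ for $\nu=\mu$ and $0$ otherwise, the class of $T$ contains only one tableau.

The last statement combines (3) and (4).
\end{proof}

\begin{example}
Take the tableau $T_1$ of Example \ref{ex:first}. The Knuth class of its row word is
$$\{21354,\ 21534,\ 23154,\ 23514,\ 25134\}.$$
The coefficient $c_{(1),(3,2)}^{(4,3)}=1$ is accounted for by the tableau below, whose genotypes are $23514$ and $25134$.
\begin{center}
\begin{ytableau}\none&1&3&4\\2&3&5\end{ytableau}
\end{center}
\end{example}

Let $\lambda\oplus\mu$ be the skew shape in which $\mu$ lies northeast of $\lambda$, touching it at a corner. Write
$$\Delta(G_\nu)=\sum_{\lambda,\mu}(-1)^{|\nu|-|\lambda|-|\mu|}d_{\lambda,\mu}^\nu\,G_\lambda\otimes G_\mu.$$

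\begin{corollary}
If $T$ is a trimmable standard tableau of shape $\nu$, then $d_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\lambda\oplus\mu$ with $\row(R)\in\W(T)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.4]{PP}, for a URT $T$ of shape $\nu$ this coefficient counts the increasing tableaux $R$ of shape $\lambda\oplus\mu$ with $P(\row(R))=T$. Now apply Theorem \ref{thm:LR}.
\end{proof}

\subsection{Two families of shapes}

\begin{corollary}\label{cor:shapes}
All standard tableaux of shape $\mu$ are URTs if and only if $\mu$ is a rectangle or a rectangle with one box removed.
\end{corollary}

\begin{proof}
We use the notation of Section 4. If $\mu$ is a rectangle, then $c=b$. If $\mu$ is the $a\times b$ rectangle without its corner, then $p_a=T(a,b-1)$ and $q_b=T(a-1,b)$. In this case $c=b$ if $p_a>q_b$, and $r=a$ otherwise.

So by Lemma \ref{lem:start}, a trimming applies to each triple of $T$. By Section 3, the result is a triple of a smaller standard tableau. Its shape is again of one of the two kinds, so $T$ is trimmable by induction.

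For any other shape, at least two boxes of the $a\times b$ rectangle are missing. After transposing, we may assume $b-\mu_a\ge2$. Choose $T$ with $n-1$ at the end of row $a$ and $n$ at the end of column $b$. Then $\beta^{(n-2)}=(2)$.

In the $(n-2)$nd triple, trim the rows above $n$ and the columns to the left of $n-1$. What remains of $\mu$ has at least two rows and at least three columns. What remains of $\alpha^{(n-2)}$ has fewer rows and fewer columns than this. No further trimming applies, so $T$ is not trimmable by Lemma \ref{lem:order}.
\end{proof}

For a standard tableau with two rows, read the letters in increasing order. Regard those of the first row as opening parentheses and those of the second row as closing parentheses, and match them in the usual way.

\begin{corollary}\label{cor:tworow}
A standard tableau of shape $(k+m,k)$ is a URT if and only if its $m$ unmatched letters are consecutive. For $m\ge1$, the number of standard URTs of this shape is the Catalan number $C_{k+1}$.
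\end{corollary}

\begin{proof}
Fix $i$. Let $u$ and $v$ count the unmatched letters $\le i$ and $>i$, and let $h$ count the matched pairs with exactly one letter $\le i$. The columns of length two in $\alpha^{(i)}$ and $\beta^{(i)}$ correspond to the matched pairs lying on either side of $i$. Trimming these columns leaves
$$((u+v+h,h);(u+h),(v+h)).$$
This triple is trimmable exactly when one of $h,u,v$ is zero. All three are positive for some $i$ exactly when a matched pair lies between two unmatched letters.

The URTs therefore correspond to pairs of balanced strings with $k$ matched pairs in total, separated by the $m$ unmatched letters. There are $\sum_l C_lC_{k-l}=C_{k+1}$ of them.
\end{proof}

\subsection{Remaining questions}

The minimal tableau with row word $212$ is a URT, but its evacuation is not increasing. So Theorem \ref{thm:ties} does not reach all URTs.

\begin{problem}
Extend the equivalence of (1) and (2) in Theorem \ref{thm:LR} to a criterion for all increasing tableaux.
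\end{problem}

Condition (4) of Theorem \ref{thm:LR} counts tableaux by their $K$-Knuth class. We have not decided whether the count by Hecke insertion in Theorem \ref{thm:PP} can be correct, for all $\lambda$ and $\nu$, when $T$ is not a URT.

\end{document}
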